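\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}

\title{Periodic Scenery Reconstruction for All Random Walks\\ with Bounded Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the ``scenery reconstruction'' problem, a random walk moves on an unknown coloring of the integers and reports the colors it visits, but not its position. Howard (1996) showed that a nearest-neighbor walk reveals every periodic coloring up to symmetry. Kesten (1998) asked which other walks do so, and singled out the walk with steps $+1$ and $+2$. The known general criterion, due to Matzinger and Lember, requires the Fourier coefficients of the step distribution to be distinct. Finucane, Tamuz and Yaari verified it for asymmetric walks with bounded jumps and \emph{rational} probabilities when the period is a large \emph{prime}.

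We show that \emph{every} walk with bounded jumps whose steps generate $\Z$ reconstructs \emph{every} periodic scenery of sufficiently large minimal period. The walk may be symmetric or asymmetric, with arbitrary real probabilities. Thus for any number of colors there are only finitely many exceptions. Exceptions do occur, and there can be infinitely many if the jumps are unbounded. For Kesten's walk and two colors we show that there are no exceptions, whatever the step probabilities. This also answers a question of Finucane, Tamuz and Yaari about composite periods. The proofs rest on the fact that cyclic statistics of order at most $6$ determine an integer sequence.
\end{abstract}

\section{Introduction}

Let $x$ be a periodic coloring of $\Z$, called a \emph{scenery}, and let $W_0,W_1,\ldots$ be a random walk on $\Z$ with a known step distribution $\gamma$. An observer is shown the infinite record $x(W_0),x(W_1),\ldots$ and must identify $x$. The observer can hope to do so only up to a shift, and, if $\gamma$ is symmetric, only up to a reflection.

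Howard \cite{How96a,How96b} proved that this is always possible for nearest-neighbor walks. Kesten \cite{Kes98} asked for which walks periodic sceneries can be reconstructed, and in particular whether they can be when each step is $+1$ or $+2$ (see the account in \cite{ML06}). Jumps change the problem in an essential way. If the steps are uniform on $\{\pm1,\pm2\}$, then the sceneries $\ldots010101\ldots$ and $\ldots000111000111\ldots$ both produce independent fair bits \cite{FTY14}.

The difficulty arises when two Fourier coefficients of $\gamma$ are equal, which we call a \emph{collision}. Matzinger and Lember \cite{ML06} showed that reconstruction is possible when there is no collision. Finucane, Tamuz and Yaari \cite{FTY14} showed that, for rational $\gamma$ and prime periods greater than $5$, a single collision makes some scenery impossible to reconstruct. A collision that occurs for one period also occurs for all of its multiples. So a fixed walk with a collision has infinitely many periods to which the criterion of \cite{ML06} does not apply.

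\subsection{Our Contributions}

We show that, for walks with bounded jumps, collisions can affect only sceneries of bounded period.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a probability distribution on $\{-L,\ldots,L\}$ whose support generates the group $\Z$. There is a number $n_0$ such that every periodic scenery of minimal period greater than $n_0$ is reconstructible: up to a shift if $\gamma$ is asymmetric, and up to a shift and a reflection if $\gamma$ is symmetric. The number $n_0$ depends only on $\gamma$. If $\gamma$ is asymmetric or has rational probabilities, it depends only on $L$.
\end{theorem}

The observer is not told the period, and the number of colors is arbitrary. The theorem answers Kesten's general question for bounded jumps up to a finite list of sceneries for each walk. We do not give a closed form for that list. It can be nonempty, and without bounded jumps it can be infinite (Section~\ref{sec:counter}). For the walk that Kesten singled out, we show that the list is empty.

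\begin{theorem}\label{thm:kesten}
Let $\gamma$ be any distribution with support $\{1,2\}$. Then every periodic two-color scenery is reconstructible up to a shift.
\end{theorem}

Matzinger and Lember \cite{ML06} had answered this case of the question when the step $+2$ is the less likely one. Theorem~\ref{thm:kesten} also shows that the necessity theorem of \cite{FTY14} does not extend to general composite periods, which was left open there (Corollary~\ref{cor:fty}).

\medskip\noindent{\bf Techniques:} We take our main tool from the work of Burudgunte, Valiant and Wang \cite{BVW26} on circular trace reconstruction. They use Galois conjugation to show that the Fourier coefficients of an integer sequence vanish in whole classes, and deduce that its \emph{cyclic statistics} of order at most $6$ determine it up to a shift. For us, this means that only a bounded number of sites or frequencies must be examined at a time, however long the period is. A scenery with a long period then leaves enough room to route each such measurement around the collisions.

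\subsection{Technical Overview}

Let $P$ be the transition operator of the walk, and let $X$ be multiplication by the scenery. The record determines the number $\ip{\one}{Q\one}$ for every noncommutative polynomial $Q$ in $P$ and $X$. We aim to express cyclic statistics through these numbers.

\paragraph{Collisions.} A polynomial in $P$ can isolate a frequency exactly when that frequency is in no collision. A collision is a point on a plane algebraic curve whose coordinates are roots of unity. A theorem of Beukers and Smyth \cite{BS02} then gives the following bound, which counts all periods together.

\begin{lemma}[Informal version of Lemma~\ref{lem:collisions}]
Apart from the collisions between $a$ and $-a$ that every symmetric walk has, only $O(L^2)$ frequencies are in a collision.
\end{lemma}

\paragraph{Asymmetric Walks.} Alternating $X$ with projections onto single frequencies traces out a closed path of frequencies that starts at $0$. The record reveals the product of the Fourier coefficients of $x$ along the steps of any path that avoids the collisions. We need these products for loops of at most six steps. If a loop meets a collision, we first step to another frequency $b$, follow the translated loop, and step back. This multiplies the product by $|\hat x(b)|^2$. Galois conjugation supplies many $b$ with $\hat x(b)\neq0$, and only $O(L^2)$ of them fail.

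\paragraph{Symmetric Walks.} A symmetric walk cannot isolate $b$ from $-b$, so here we work with sites. We first show that \emph{folded} statistics of order at most $12$, in which the direction of each jump is forgotten, determine the scenery. Because of collisions, we cannot in general simulate a jump of a given length $g$. We can simulate the difference between jumps of lengths $g$ and $g+Nh$, where $N$ is fixed and $h$ is arbitrary. To remove the unwanted second term, we force every path to begin and end on a very sparse periodic set, which we call an \emph{anchor}. For most choices of $h$, the unwanted paths miss the anchor. The main work is to construct an anchor from the scenery itself.

\begin{lemma}[Informal version of Lemma~\ref{lem:anchor}]
If a scenery has a long minimal period, then color tests and undirected jumps can be combined to select a set consisting of one or two residue classes modulo a large number.
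\end{lemma}

\subsection{Structure of the Rest of the Paper}

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:defs} sets up the problem. Section~\ref{sec:stats} states the facts we use about cyclic statistics and extends them to folded statistics. Section~\ref{sec:collisions} bounds the number of collisions. Sections~\ref{sec:asym} and~\ref{sec:sym} treat asymmetric and symmetric walks, and Section~\ref{sec:asym} also proves Theorem~\ref{thm:kesten}. Section~\ref{sec:counter} shows that the hypotheses of Theorem~\ref{thm:main} cannot be dropped.

\subsection{Related Work}\label{sec:related}

Distinguishing sceneries along a random walk was studied by Benjamini and Kesten \cite{BK96}, and is surveyed in \cite{Kes98}. Lindenstrauss \cite{Lin99} constructed inequivalent sceneries on $\Z$ that simple random walk cannot distinguish, so some assumption on the scenery is needed. For independent random colors, almost sure reconstruction was proved by Matzinger \cite{Mat05} for simple random walk, and by L\"owe, Matzinger and Merkl \cite{LMM04} for recurrent walks with bounded jumps and sufficiently many colors.

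For periodic sceneries, the nearest-neighbor case is due to Howard \cite{How96a,How96b}; see also \cite{DL06}. The closest work to ours is \cite{ML06} and \cite{FTY14}. The first of these introduced the Fourier method, and Lemma~\ref{lem:path} below is essentially its argument. The second used cyclotomic polynomials to show that, for rational walks, distinct Fourier coefficients are necessary when the period is a product of distinct primes greater than $5$. It also proved that a bounded asymmetric rational walk reconstructs all sceneries on every sufficiently long cycle of prime length. Theorem~\ref{thm:main} needs none of the assumptions of primality, rationality and asymmetry.

We use the order-$6$ theorem in the form given in \cite{BVW26}. It has earlier versions in crystallography, by Gr\"unbaum and Moore \cite{GM95}, and in combinatorics, by Pebody \cite{Peb04}. Keleti and Kolountzakis \cite{KK06} determined the periods for which order $3$ suffices for two colors, and we use their result for a few short periods. The finiteness theorem for roots of unity on curves is due to Ihara, Serre and Tate (see \cite{Lan65}); we use the quantitative form in \cite{BS02}.

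\section{Definitions}\label{sec:defs}

A \emph{scenery} is a periodic function $x:\Z\to\Z$, and a \emph{two-color} scenery takes values in $\{0,1\}$. Throughout, $\gamma=(\gamma_k)$ is a probability distribution on $\Z$ whose support generates $\Z$ as a group. (Otherwise the walk sees only one residue class.) Except in Section~\ref{sec:counter}, the support lies in $\{-L,\ldots,L\}$. We call $\gamma$ \emph{symmetric} if $\gamma_k=\gamma_{-k}$ for all $k$, and \emph{asymmetric} otherwise.

When comparing two sceneries we fix a common period $n$. We work with functions on $\Z_n=\Z/n\Z$, with inner product $\ip uv=\frac1n\sum_j\overline{u(j)}v(j)$. A \emph{frequency} is an element $a\in\Q/\Z$, and we write $\chi_a(j)=e^{2\pi iaj}$. Let $\hat x(a)=\ip{\chi_a}{x}$ if $na=0$, and $\hat x(a)=0$ otherwise. This does not depend on the choice of $n$. The \emph{spectrum} of $x$ is $\{a:\hat x(a)\ne0\}$. The minimal period of $x$ is the least common multiple of the orders of the frequencies in its spectrum.

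We use the operators
\[
(Tu)(j)=u(j+1),\qquad C_g=T^g+T^{-g},\qquad P=\sum_k\gamma_kT^k,\qquad (Xu)(j)=x(j)u(j),
\]
and write $Y$ for multiplication by a second scenery $y$. We have $P\chi_a=\lambda(a)\chi_a$, where $\lambda(a)=\sum_k\gamma_ke^{2\pi iak}$.

\begin{definition}
For a multiset $I=\{i_1,\ldots,i_k\}$ of integers, the \emph{cyclic statistic} of order $k$ is
\[
S_I(x)=\frac1n\sum_{j\in\Z_n}x(j+i_1)\cdots x(j+i_k).
\]
For integers $g_1,\ldots,g_{k-1}\ge0$, the \emph{folded statistic} of order $k$ is
\[
\Phi_{g_1,\ldots,g_{k-1}}(x)=\ip{\one}{XC_{g_1}X\cdots C_{g_{k-1}}X\one}.
\]
\end{definition}

Both are invariant under shifts of $x$. Folded statistics are also invariant under reflection.

\paragraph{Problem definitions.} The \emph{record law} of $x$ is the law of $(x(W_t))_{t\ge0}$, where $W_0$ is uniform on $\Z_n$ and the steps are independent with distribution $\gamma$.

\begin{definition}[Reconstructible scenery]
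Sceneries $x$ and $y$ are \emph{congruent} if $y(j)=x(\varepsilon j+c)$ for some sign $\varepsilon$, some integer $c$, and all $j$. For asymmetric $\gamma$, we call $x$ \emph{reconstructible} if every scenery with the same record law is a shift of $x$. For symmetric $\gamma$, we call $x$ \emph{reconstructible} if every scenery with the same record law is congruent to $x$.
\end{definition}

\begin{remark}
This agrees with almost sure recovery from a single record. The walk modulo $n$ is an irreducible Markov chain with uniform stationary distribution. From any starting point, the empirical frequency of each finite word in the record therefore converges almost surely to its probability under the record law. So one record determines the record law, and hence any reconstructible scenery. Conversely, sceneries with the same record law cannot be told apart when the starting point is uniformly random.
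\end{remark}

\begin{lemma}\label{lem:words}
If $x$ and $y$ have the same record law, then $\ip{\one}{Q(X,P)\one}=\ip{\one}{Q(Y,P)\one}$ for every noncommutative polynomial $Q$ with complex coefficients.
\end{lemma}
\begin{proof}
Every monomial has the form $X^{e_0}PX^{e_1}\cdots PX^{e_t}$ with $e_i\ge0$. By the Markov property, it gives the value $\mathbb E\prod_i x(W_i)^{e_i}$.
\end{proof}

\section{Bounded-Order Statistics Characterize Sceneries}\label{sec:stats}

This section identifies the quantities that we will extract from the record. Section~\ref{sec:cyclic} states the known results on cyclic statistics. Section~\ref{sec:folded} derives the version needed for symmetric walks.

\subsection{Cyclic Statistics and the Spectrum}\label{sec:cyclic}

\begin{fact}[{\cite[Section 3]{BVW26}; see also \cite{GM95,Peb04}}]\label{fact:six}
Let $x,y:\Z_n\to\Z$.
\begin{enumerate}
\item If $\hat x(a)\ne0$, then $\hat x(b)\ne0$ for every frequency $b$ of the same order as $a$.
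\item If $x$ and $y$ have the same cyclic statistics of every order at most $6$, then $y$ is a shift of $x$.
\end{enumerate}
\end{fact}

Expanding $x$ in the characters $\chi_a$ gives
\begin{equation}\label{eq:fourier}
S_I(x)=\sum_{a_1+\cdots+a_k=0}\hat x(a_1)\cdots\hat x(a_k)\,\chi_{a_1}(i_1)\cdots\chi_{a_k}(i_k).
\end{equation}
So the cyclic statistics of order $k$ are determined by the products $\hat x(a_1)\cdots\hat x(a_k)$ with $a_1+\cdots+a_k=0$.

\subsection{Folded Statistics}\label{sec:folded}

The next lemma is a bounded-order form of Howard's theorem for simple random walk.

\begin{lemma}\label{lem:folded}
If $x$ and $y$ have the same folded statistics of every order at most $12$, then they are congruent.
\end{lemma}
\begin{proof}
Let $\bar S_I=S_I+S_{-I}$. We first show that $\bar S_I(x)=\bar S_I(y)$ whenever $|I|=k\le12$, by induction on the span $\max I-\min I$. Sort $I$, and let $g_1,\ldots,g_{k-1}\ge0$ be its consecutive differences. For signs $\varepsilon=(\varepsilon_1,\ldots,\varepsilon_{k-1})$, let
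\[
I(\varepsilon)=\{0,\ \varepsilon_1g_1,\ \varepsilon_1g_1+\varepsilon_2g_2,\ \ldots,\ \varepsilon_1g_1+\cdots+\varepsilon_{k-1}g_{k-1}\}.
\]
Expanding each $C_{g_i}$ and using $I(-\varepsilon)=-I(\varepsilon)$, we obtain
\[
\Phi_{g_1,\ldots,g_{k-1}}=\tfrac12\sum_\varepsilon\bar S_{I(\varepsilon)}.
\]
If all nonzero $g_i$ receive the same sign, then $I(\varepsilon)$ is a translate of $I$ or $-I$. Otherwise $I(\varepsilon)$ has smaller span than $I$. The right side is thus a positive multiple of $\bar S_I$ plus terms covered by the induction hypothesis, which proves the claim.

Now let $x^-(j)=x(-j)$, so that $S_I(x^-)=S_{-I}(x)$. For $|I|,|I'|\le6$ we have
\[
S_I(x)S_{I'}(x)+S_I(x^-)S_{I'}(x^-)=\frac1n\sum_{t=0}^{n-1}\bar S_{I\uplus(I'+t)}(x),
\]
where $\uplus$ is the union of multisets. Let $s(x)$ be the real vector of all cyclic statistics of order at most $6$. We have shown that $s(x)+s(x^-)$ and $s(x)^{\otimes2}+s(x^-)^{\otimes2}$ are unchanged when $x$ is replaced by $y$. Hence so is $(s(x)-s(x^-))^{\otimes2}$, which gives
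\[
s(y)-s(y^-)=\pm\bigl(s(x)-s(x^-)\bigr).
\]
It follows that $s(y)=s(x)$ or $s(y)=s(x^-)$, and Fact~\ref{fact:six} finishes the proof.
\end{proof}

\section{Collisions}\label{sec:collisions}

We now show that only finitely many frequencies cause trouble.

\begin{definition}
For asymmetric $\gamma$, let $E$ be the set of $a\in\Q/\Z$ such that $\lambda(a)=\lambda(b)$ for some frequency $b\ne a$. For symmetric $\gamma$, let $E$ be the set of $a\in\Q/\Z$ such that $\lambda(a)=\lambda(b)$ for some frequency $b\notin\{a,-a\}$.
\end{definition}

\begin{fact}[Beukers and Smyth \cite{BS02}]\label{fact:bs}
Let $H\in\mathbb C[z^{\pm1},w^{\pm1}]$ be nonzero, with Newton polygon of area $V$. Suppose that $H$ has no factor $z^iw^j-\omega$ with $(i,j)\ne(0,0)$ and $\omega$ a root of unity. Then $H$ vanishes at no more than $22V$ pairs of roots of unity.
\end{fact}

\begin{lemma}\label{lem:collisions}
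We have $|E|\le44L^2$. If $\gamma$ is rational, then the order $d$ of each element of $E$ satisfies $\varphi(d)\le44L^2$, where $\varphi$ is Euler's function.
\end{lemma}
\begin{proof}
Let $\psi(z)=\sum_k\gamma_kz^k$, which is nonconstant. Suppose that $z^iw^j-\omega$ divides $\psi(z)-\psi(w)$. Each irreducible component of its zero set is parametrized as $(z_0u^r,w_0u^s)$, where $r,s$ are coprime integers and $z_0,w_0$ are roots of unity. Thus
\[
\psi(z_0u^r)=\psi(w_0u^s)\qquad\text{identically in }u.
\]
Neither $r$ nor $s$ is zero, since $\psi$ is nonconstant. Comparing exponents gives $r\cdot\supp\gamma=s\cdot\supp\gamma$. Taking greatest common divisors gives $|r|=|s|$, so both equal $1$. The component is therefore $w=\eta z$ or $w=\eta/z$, with $|\eta|=1$.

In the first case, $\gamma_k=\eta^k\gamma_k$ for all $k$. In the second, $\gamma_{-k}=\eta^k\gamma_k$ for all $k$, and taking absolute values shows that $\gamma$ is symmetric. In both cases $\eta^k=1$ on the support of $\gamma$, so $\eta=1$.

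Divide $\psi(z)-\psi(w)$ by the highest possible power of $z-w$ and, if $\gamma$ is symmetric, by the highest possible power of $zw-1$. The quotient $H$ satisfies the hypothesis of Fact~\ref{fact:bs}. A translate of its Newton polygon lies in that of $\psi(z)-\psi(w)$, and hence in the square with vertices $(\pm L,0),(0,\pm L)$, which has area $2L^2$. For each $a\in E$, the pair $(e^{2\pi ia},e^{2\pi ib})$ from the definition of $E$ is a zero of $H$. So $|E|\le44L^2$.

If $\gamma$ is rational, Galois conjugation preserves the equation $\psi(z)=\psi(w)$. So if $E$ contains one frequency of order $d$, it contains all $\varphi(d)$ of them.
\end{proof}

\section{Asymmetric Walks}\label{sec:asym}

In this section $\gamma$ is asymmetric. Section~\ref{sec:detour} proves Theorem~\ref{thm:main} in this case by translating loops of frequencies away from $E$. Section~\ref{sec:onetwo} sharpens the argument for Kesten's walk, where $E$ has at most two elements.

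\subsection{Avoiding the Collisions}\label{sec:detour}

\begin{lemma}\label{lem:path}
Suppose that $x$ and $y$ have the same record law. Let $b_1,\ldots,b_r\notin E$ be frequencies, and set $b_0=b_{r+1}=0$. Then
\[
\prod_{i=0}^r\hat x(b_{i+1}-b_i)=\prod_{i=0}^r\hat y(b_{i+1}-b_i).
\]
\end{lemma}
\begin{proof}
Choose the common period $n$ so that $nb_i=0$ for all $i$. Each $\lambda(b_i)$ with $1\le i\le r$ is a simple eigenvalue of $P$. By interpolation, the orthogonal projection $R_i$ onto $\chi_{b_i}$ is a polynomial in $P$. Since $\ip{\chi_b}{X\chi_a}=\hat x(b-a)$, the left side equals $\ip{\one}{XR_rX\cdots R_1X\one}$. Now apply Lemma~\ref{lem:words}.
\end{proof}

\begin{theorem}\label{thm:asym}
For asymmetric $\gamma$, a scenery is reconstructible unless its minimal period divides $\lcm\{d:\varphi(d)\le264L^2\}$.
\end{theorem}
\begin{proof}
Suppose that the minimal period of $x$ does not divide this number. Then the spectrum of $x$ contains a frequency of some order $d$ with $\varphi(d)>264L^2\ge6|E|$. By Fact~\ref{fact:six}, the spectrum has more than $6|E|$ elements.

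Let $y$ have the same record law as $x$, and let $a_1+\cdots+a_k=0$ with $k\le6$. Write $c_i=a_1+\cdots+a_i$, so that $c_k=0$. At most $6|E|$ frequencies $b$ satisfy $b+c_i\in E$ for some $1\le i\le k$. Choose any other $b$ in the spectrum of $x$. We apply Lemma~\ref{lem:path} to the one-term sequence $b$, and then to the sequence $b,b+c_1,\ldots,b+c_k$. This gives
\[
|\hat x(b)|^2=|\hat y(b)|^2\qquad\text{and}\qquad|\hat x(b)|^2\prod_{i=1}^k\hat x(a_i)=|\hat y(b)|^2\prod_{i=1}^k\hat y(a_i).
\]
Since $\hat x(b)\ne0$, the two products agree. By \eqref{eq:fourier} and Fact~\ref{fact:six}, $y$ is a shift of $x$.
\end{proof}

\subsection{The Walk with Steps One and Two}\label{sec:onetwo}

To handle short periods, we use two further known results.

\begin{fact}[{\cite[Theorem 3.4.2]{GR01}}]\label{fact:conn}
A finite connected vertex-transitive graph of degree $k$ has vertex connectivity at least $\frac23(k+1)$. In particular, if $k\ge3$, it remains connected after any two vertices are deleted.
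\end{fact}

\begin{fact}[Keleti and Kolountzakis \cite{KK06}]\label{fact:kk}
For $6\le n\le11$, a function $\Z_n\to\{0,1\}$ is determined among such functions, up to a shift, by its cyclic statistics of order $3$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:kesten}]
Suppose that $\gamma_1z+\gamma_2z^2=\gamma_1w+\gamma_2w^2$ for distinct $z,w$ on the unit circle. Then $z+w=-\gamma_1/\gamma_2<0$, which forces $w=\bar z$. Hence $E$ is empty, or $E=\{e,-e\}$ with $-1<\cos2\pi e<0$. In the latter case the order of $e$ is not $1$, $2$, $4$ or $6$.

Let $x$ be a two-color scenery, and let $y$ have the same record law. Then $y$ also takes values in $\{0,1\}$. Lemma~\ref{lem:path} gives $|\hat x(a)|=|\hat y(a)|$ for $a\notin E$. The projection $R$ onto the span of $\chi_e$ and $\chi_{-e}$ is a polynomial in $P$, and $\ip{\one}{XRX\one}=2|\hat x(e)|^2$. So the equality holds for $a\in E$ as well. Thus $x$ and $y$ have the same spectrum, the same minimal period $n$, and the same cyclic statistics of orders $1$ and $2$.

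If $n\le5$, some color occurs at most twice per period. The statistics of orders $1$ and $2$ give the number of its occurrences and the distance between them, so $y$ is a shift of $x$. Assume from now on that $n\ge6$. Identify the frequencies $a$ satisfying $na=0$ with $\Z_n$, and discard any elements of $E$ outside this group.

The set $\Sigma$ of nonzero frequencies in the spectrum generates $\Z_n$, and we claim that $|\Sigma|\ge3$. Otherwise Fact~\ref{fact:six} forces $n=6$ and $\Sigma=\{\pm1\}$. Then $x(0)+x(3)=2\hat x(0)$ and $x(0)+x(2)+x(4)=3\hat x(0)$. So $\hat x(0)$ is an integer, which is impossible for a nonconstant two-color scenery.

By Fact~\ref{fact:conn}, applied to the Cayley graph of $\Sigma$, every $b\in\Z_n\setminus E$ is joined to $0$ by a path that avoids $E$ and has its steps in $\Sigma$. Let $a_1+\cdots+a_k=0$ in $\Z_n$, and let
\[
A=\{0,\ a_1,\ a_1+a_2,\ \ldots,\ a_1+\cdots+a_{k-1}\}.
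\]
Call the tuple \emph{free} if some translate $b+A$ avoids $E$. For a free tuple, apply Lemma~\ref{lem:path} to the route that goes from $0$ to $b$, follows the translated loop, and returns along the same path. The outward and return steps contribute a product of factors $|\hat x(s)|^2=|\hat y(s)|^2\ne0$. Therefore $\prod_i\hat x(a_i)=\prod_i\hat y(a_i)$.

At most $2k$ translates of $A$ meet $E$, so every tuple with $2k<n$ is free. If $2k=n$ and the tuple is not free, then $|A|=k$, and $A+2e$ is the complement of $A$. In particular, $2e$ has even order and $A+4e=A$. We consider three cases.
\begin{description}
\item[Case 1: $n\ge13$.] Every tuple with $k\le6$ is free, and Fact~\ref{fact:six} applies.
\item[Case 2: $6\le n\le11$.] Every tuple with $k\le3$ is free. For $n=6$ this holds because $e$, if present, has order $3$. Fact~\ref{fact:kk} applies.
\item[Case 3: $n=12$.] A tuple with $k\le6$ that is not free has $k=6$, and $e$ has order $12$. So $2e=\pm2$, and $A$ is a union of two cosets of $\{0,4,8\}$. If all $a_i$ were equal, $A$ would be the subgroup of even residues, contradicting $A+2e\ne A$. So we may exchange two adjacent unequal entries. This changes exactly one of the six distinct partial sums. The new set is not a union of two cosets of $\{0,4,8\}$, so the reordered tuple is free. Reordering does not change the product, and Fact~\ref{fact:six} applies.\qedhere
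\end{description}
\end{proof}

Finucane, Tamuz and Yaari \cite{FTY14} asked whether their theorem, that a rational walk reconstructing all two-color sceneries on $\Z_n$ must have distinct Fourier coefficients, holds for general composite $n$. It does not.

\begin{corollary}\label{cor:fty}
For every multiple $n$ of $3$, the walk with $\gamma_1=\gamma_2=\frac12$ reconstructs all two-color sceneries on $\Z_n$ up to a shift, although $\lambda(\frac13)=\lambda(\frac23)=-\frac12$.
\end{corollary}

\section{Symmetric Walks}\label{sec:sym}

We now turn to symmetric walks. Sections~\ref{sec:gaps} and~\ref{sec:anchor} concern a single scenery and do not involve $\gamma$. They construct the anchor, assuming that undirected jumps of every length are available. Section~\ref{sec:symproof} applies this construction inside one residue class, where the assumption holds, and then uses the anchor to recover the folded statistics of the whole scenery.

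\subsection{Gaps in Definable Sets}\label{sec:gaps}

Fix a scenery $u$ of minimal period $p>1$. Let $\cA$ be the unital real algebra of operators on $\R^{\Z_p}$ generated by multiplication by $u$ and by all the $C_g$. It is closed under transposition. For $S\subseteq\Z_p$, let $\Pi_S$ be multiplication by the indicator of $S$. We write $\delta_j$ for the standard basis vectors.

\begin{definition}
A set $S\subseteq\Z_p$ is \emph{definable} if $\Pi_S\in\cA$. An \emph{atom} is a nonempty definable set with no nonempty definable proper subset.
\end{definition}

The spectral projections of a symmetric matrix are polynomials in that matrix. So the level sets of a diagonal operator in $\cA$ are definable. In particular, the color classes of $u$ are definable, and every diagonal operator in $\cA$ is constant on each atom.

Let $t<p$ be a divisor of $p$. Steps of size $t$ divide $\Z_p$ into $t$ cycles of length $p/t$, which we call \emph{$t$-cycles}. A set $S$ cuts each $t$-cycle that it meets into \emph{gaps}. Precisely, for each $l\in S$, let $g\ge1$ be least with $r=l+gt\in S$. Then $l$ and $r$ are the ends of a gap of \emph{length} $g$; we allow $r=l$. If $g$ is even, the \emph{midpoint} of the gap is $l+gt/2$. There are $|S|$ gaps in all.

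\begin{lemma}\label{lem:gaps}
Let $S$ be an atom, and let $t<p$ divide $p$. One of the following holds.
\begin{enumerate}
\item[(a)] All gaps have the same length.
\item[(b)] There are exactly two gap lengths, and they alternate along every $t$-cycle that meets $S$.
\item[(c)] The greatest gap length $G$ is even, and some gap is shorter. The set $M$ of midpoints of the longest gaps is definable, unless some $t$-cycle is cut into a positive even number of gaps that all have length $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Pi=\Pi_S$. Summing over the gaps of length $g$, with ends $l$ and $r$, define
\[
D_g=\sum(\delta_l\delta_l^\top+\delta_r\delta_r^\top),\qquad\Lambda_g=\sum(\delta_l\delta_r^\top+\delta_r\delta_l^\top).
\]

\medskip\noindent\emph{Step 1: some operators in $\cA$.} Consider the formal power series
\[
K(z)=\Pi+\sum_{k\ge1}z^k\,\Pi C_{kt}\Pi,\qquad J(z)=\Pi+\sum_{g\ge1}\frac{z^{2g}D_g-z^g\Lambda_g}{1-z^{2g}}.
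\]
We claim that $JK=\Pi$. This is the classical fact that an exponential covariance matrix has a tridiagonal inverse. To check it, unroll a $t$-cycle meeting $S$ into a copy of $\Z$, so that $S$ becomes a periodic subset of $\Z$. Then $K$ is induced by the matrix $(z^{|j-k|})_{j,k\in S}$. Fix $k\in S$, and let $f(j)=z^{|j-k|}$. The value $(Jf)(j)$ is $f(j)$ plus one term
\[
\frac{z^{2g}f(j)-z^gf(j')}{1-z^{2g}},\qquad g=|j-j'|,
\]
for each of the two neighbors $j'$ of $j$ in $S$. This term is $0$ if $j'$ is farther from $k$ than $j$ is, and it is $-f(j)$ if $j'$ is nearer. So $Jf=\delta_k$, as claimed.

The series $K$ has coefficients in the algebra $\Pi\cA\Pi$, and its constant term is the identity of that algebra. So its inverse $J$ also has coefficients in $\cA$. With $e_h=z^h/(1-z^h)$, we have $z^g/(1-z^{2g})=e_g-e_{2g}$, and hence
\[
J=\Pi+\sum_{g\ge1}\bigl(e_{2g}(D_g+\Lambda_g)-e_g\Lambda_g\bigr).
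\]
The lowest term of $e_h$ is $z^h$. By induction on $h$, the total coefficient of each $e_h$ lies in $\cA$. That is,
\begin{equation}\label{eq:inA}
\Lambda_g\in\cA\ \text{ for odd }g,\qquad D_g+\Lambda_g-\Lambda_{2g}\in\cA\ \text{ for all }g.
\end{equation}

\medskip\noindent\emph{Step 2: odd parts of the lengths.} Call the largest odd divisor of a gap's length its \emph{type}. For odd $g$, summing the second relation of \eqref{eq:inA} over $g,2g,4g,\ldots$ and subtracting $\Lambda_g$ shows that $\sum_{i\ge0}D_{2^ig}\in\cA$. This diagonal operator counts the ends of gaps of type $g$ at each point. It is therefore constant on the atom $S$. Each point carries two ends, so either all gaps have one type, or there are two types and each point carries one end of each.

In the latter case, the gaps of each type $g$ form a perfect matching of $S$. So $\Lambda_h^2=D_h$ for every $h=2^ig$. Starting from $\Lambda_g\in\cA$, and using this identity and \eqref{eq:inA} in turn, we find that $D_g,\Lambda_{2g},D_{2g},\ldots$ all lie in $\cA$. Each $D_h$ is constant on $S$, so each type has a single length. This is alternative (b).

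\medskip\noindent\emph{Step 3: midpoints.} Suppose that all gaps have one type and that (a) fails. Then $G$ is even, and every other length divides $G/2$. Let
\[
A=(\mathrm{Id}-\Pi)C_t(\mathrm{Id}-\Pi),\qquad B=(\mathrm{Id}-\Pi)C_t\Pi.
\]
On the interior of a gap of length $g$, the operator $A$ is the adjacency matrix of a path with $g-1$ vertices. For $j\in S$, the vector $B\delta_j$ has one term for each gap end at $j$: the interior vertex next to that end, if there is one.

Define polynomials by $q_0=0$, $q_1=1$ and $q_{k+1}(s)=sq_k(s)-q_{k-1}(s)$. Label the interior of a gap $1,\ldots,g-1$, starting from either end. By the recurrence, the vectors $q_k(A)\delta_1$ for $k=1,2,\ldots$ are
\[
\delta_1,\ldots,\delta_{g-1},\ 0,\ -\delta_{g-1},\ldots,-\delta_1,\ 0,
\]
repeated periodically. At $k=G/2$ we get the midpoint if $g=G$, and zero if $g$ divides $G/2$. So the operator $V=q_{G/2}(A)B\in\cA$ sends $\delta_j$, for $j\in S$, to the sum of the midpoints of the longest gaps ending at $j$, counted once per end. It sends all other basis vectors to zero.

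The range of $V$ lies in $\R^M$. A vector of $\R^M$ orthogonal to this range takes opposite values on consecutive longest gaps, and vanishes on any longest gap that is next to a shorter one. Such a vector is zero, unless some $t$-cycle consists of an even number of longest gaps. Outside that case, the range of $VV^\top\in\cA$ is all of $\R^M$, and so $\Pi_M\in\cA$.
\end{proof}

\subsection{Constructing an Anchor}\label{sec:anchor}

In alternative (c), the set $M$ is nonempty and smaller than $S$. We rule this alternative out by choosing $S$ to be as small as possible, subject to a condition that keeps its period long.

\begin{lemma}\label{lem:anchor}
Let $\ell$ be a prime dividing $p$, and let $\ell^a$ be the largest power of $\ell$ dividing $p$. There is a divisor $m$ of $p$ with $\ell^a\mid m$, and a definable set that is the union of one or two residue classes modulo $m$.
\end{lemma}
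\begin{proof}
Let $t=p/\ell$. Since $u$ has minimal period $p$, some color class is not $t$-periodic. Let $S$ be a smallest definable set that is not $t$-periodic. If $S$ split into two nonempty definable sets, one of them would be a smaller such set. So $S$ is an atom.

We first show that $S$ contains no entire $t$-cycle. Suppose that it does, and apply Lemma~\ref{lem:gaps} with step $t$. All gaps on that cycle have length $1$, which rules out (b). Since $S$ is not $t$-periodic, some gap has length greater than $1$, which rules out (a). A $t$-cycle has prime length $\ell$, so it cannot consist of an even number of gaps of length $G\ge2$. Hence $M$ is definable. It is not $t$-periodic, because every $t$-cycle that meets $M$ also meets $S$, which is disjoint from $M$. As $|M|<|S|$, this contradicts the choice of $S$.

Now apply Lemma~\ref{lem:gaps} with step $1$, so that there is a single cycle. Suppose that (c) holds. The cycle contains a gap shorter than $G$, so the new midpoint set $M$ is definable. It is smaller than $S$, and is therefore $t$-periodic. But then $M+G/2$ is a nonempty $t$-periodic subset of $S$, contradicting the previous paragraph.

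So (a) or (b) holds with step $1$. Thus $S$ is the union of one or two residue classes modulo some $m\mid p$. Since $S$ is not $t$-periodic, $m$ does not divide $p/\ell$, which means that $\ell^a\mid m$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:symproof}

\begin{theorem}\label{thm:sym}
Let $\gamma$ be symmetric, and let $N$ be the least positive integer with $Na=0$ for all $a\in E$. A scenery is reconstructible unless its minimal period divides $N\cdot\lcm(1,2,\ldots,2^{29}N^2)$.
\end{theorem}
\begin{proof}
Suppose that the minimal period of $x$ does not divide this number, and let $y$ have the same record law. Choose a common period $n$ divisible by $N$.

\medskip\noindent\emph{Step 1: the available jumps.} For all integers $g$ and $h$,
\begin{equation}\label{eq:available}
C_{Nh}\quad\text{and}\quad C_g-C_{g+Nh}\qquad\text{are polynomials in }P.
\end{equation}
Indeed, each of these operators multiplies $\chi_a$ by an even function of $a$ that is constant on $\{a:Na=0\}$. If $\lambda(a)=\lambda(b)$, then either $b=\pm a$ or both $a$ and $b$ lie in $E$. So the multiplier is a function of $\lambda(a)$, and we can interpolate.

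\medskip\noindent\emph{Step 2: selecting residue classes.} For $0\le r<N$, define the sceneries $x_r(j)=x(r+Nj)$ and $y_r(j)=y(r+Nj)$. The operators $X$ and $C_{Nh}$ act on each residue class $r+N\Z$ separately, as multiplication by $x_r$ and as $C_h$. By our assumption on $x$, some $u=x_r$ has a minimal period $p$ that does not divide $\lcm(1,\ldots,2^{29}N^2)$. So $p$ is divisible by a prime power greater than $2^{29}N^2$.

Let $R=\frac N{2n}\sum_{h=0}^{n/N-1}C_{Nh}$, which averages a function over each residue class. For a folded statistic $\Phi=\Phi_{g_1,\ldots,g_{k-1}}$, the operator
\[
Z_\Phi=RXC_{Ng_1}X\cdots C_{Ng_{k-1}}X
\]
multiplies an $N$-periodic function by $\Phi(x_r)$ on the class of $r$. Let $w$ range over those sceneries among $x_0,\ldots,x_{N-1},y_0,\ldots,y_{N-1}$ that are not congruent to $u$. For each such $w$, Lemma~\ref{lem:folded} gives a folded statistic $\Phi^w$ with $\Phi^w(w)\ne\Phi^w(u)$. By \eqref{eq:available},
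\[
Q_0(X,P)=\prod_w\frac{Z_{\Phi^w}-\Phi^w(w)}{\Phi^w(u)-\Phi^w(w)}
\]
is a polynomial in $X$ and $P$. The function $Q_0(X,P)\one$ is the indicator of the classes $r$ for which $x_r$ is congruent to $u$. The same polynomial has the corresponding property for $y$.

\medskip\noindent\emph{Step 3: the anchor.} Lemma~\ref{lem:anchor} gives a number $m>2^{29}N^2$ and a set $S$, definable from $u$, consisting of one or two classes modulo $m$. Write $\Pi_S$ as a polynomial in multiplication by $u$ and the operators $C_h$. Substituting $X$ and $C_{Nh}$ for these, and using \eqref{eq:available}, gives a polynomial $Q_1(X,P)$. Define
\[
v_x=Q_1(X,P)Q_0(X,P)\one,\qquad v_y=Q_1(Y,P)Q_0(Y,P)\one.
\]
Each $C_h$ commutes with shifts and reflections. So if $x_r(j)=u(\varepsilon j+c)$, then $v_x(r+Nj)$ is the indicator of $\varepsilon j+c\in S$. On all other classes $v_x$ vanishes, and $v_y$ has the same description. Thus $v_x$ and $v_y$ are indicators of sets consisting of at most $2N$ residue classes modulo $Nm$. By Lemma~\ref{lem:words}, they have the same mean $\rho$, and $\rho>0$ since $v_x\ne0$.

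The operators $X$, $Y$ and $P$ are self-adjoint. So Lemma~\ref{lem:words} also gives, for every polynomial $Q$,
\begin{equation}\label{eq:anchored}
\ip{v_x}{Q(X,P)v_x}=\ip{v_y}{Q(Y,P)v_y}.
\end{equation}

\medskip\noindent\emph{Step 4: removing the unwanted jumps.} Fix $1\le k\le12$ and integers $g_0,\ldots,g_k\ge0$. For integers $h_0,\ldots,h_k$, let $\tilde C_i=C_{g_i}-C_{g_i+Nh_i}$. By \eqref{eq:available} and \eqref{eq:anchored},
\[
\ip{v_x}{\tilde C_0X\tilde C_1\cdots X\tilde C_kv_x}=\ip{v_y}{\tilde C_0Y\tilde C_1\cdots Y\tilde C_kv_y}.
\]
Expand each $\tilde C_i$ into four shifts. Each side becomes a signed sum of at most $4^{13}$ terms. A term with shifts $T^{d_0},\ldots,T^{d_k}$ vanishes on both sides unless its total displacement $d_0+\cdots+d_k$ lies in
\[
\Delta=(\supp v_x-\supp v_x)\cup(\supp v_y-\supp v_y).
\]
This set consists of at most $8N^2$ residue classes modulo $Nm$.

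Choose the $h_i$ independently and uniformly from $\{0,\ldots,m-1\}$. If a term uses a shift $\pm(g_i+Nh_i)$, its total displacement takes each value modulo $Nm$ with probability at most $1/m$. The probability that some such term has displacement in $\Delta$ is therefore at most
\[
\frac{4^{13}\cdot8N^2}{m}=\frac{2^{29}N^2}{m}<1.
\]
So for some choice of the $h_i$ all these terms vanish, and what remains is
\[
\ip{v_x}{C_{g_0}XC_{g_1}\cdots XC_{g_k}v_x}=\ip{v_y}{C_{g_0}YC_{g_1}\cdots YC_{g_k}v_y}.
\]
This holds for every $g_0,\ldots,g_k$. Average it over $g_0,g_k\in\{0,\ldots,n-1\}$. The average of $C_gv_x$ over $g$ is $2\rho\one$, and likewise for $v_y$, so
\[
4\rho^2\,\Phi_{g_1,\ldots,g_{k-1}}(x)=4\rho^2\,\Phi_{g_1,\ldots,g_{k-1}}(y).
\]
By Lemma~\ref{lem:folded}, $x$ and $y$ are congruent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorems~\ref{thm:asym} and~\ref{thm:sym}. The bound in the first depends only on $L$. For rational $\gamma$, Lemma~\ref{lem:collisions} bounds $N$ in terms of $L$, and hence also the bound in the second.
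\end{proof}

\section{Counterexamples}\label{sec:counter}

Some lower bound on the period is needed in Theorem~\ref{thm:main}. For symmetric walks, this is shown by the example in the introduction. The following asymmetric example is also from \cite{FTY14}.

\begin{example}
Let $\gamma$ be uniform on $\{1,2,4\}$. Multiplication by $2$ preserves $\gamma$ modulo $7$. So the indicators of $\{0,1\}+7\Z$ and $\{0,2\}+7\Z$ have the same record law, although they are not congruent.
\end{example}

Finally, the assumption of bounded jumps cannot be replaced by the finiteness of all moments.

\begin{proposition}
There is a symmetric $\gamma$, with all moments finite and with support generating $\Z$, for which there are two-color sceneries of arbitrarily large minimal period that are not reconstructible.
\end{proposition}
\begin{proof}
Let $f\ge0$ be a nonzero smooth even function on $\R/\Z$, supported in $(-\frac1{16},\frac1{16})$. Its Fourier coefficients $f_k$ are real and decay faster than any power of $k$, and $f_1>0$. Let $\gamma_k$ be proportional to $f_k^2$. Then $\lambda$ is proportional to $f*f$, so it is supported in $(-\frac18,\frac18)$. For a two-color scenery we have $X^2=X$. Expanding each factor $P$ in the characters $\chi_a$ now shows that the moments $\ip{\one}{X^{e_0}P\cdots PX^{e_t}\one}$, and hence the record law, depend only on the coefficients $\hat x(a)$ with $|a|<\frac14$.

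For $m\ge6$, let $w$ be the indicator of $\{0,1,3\}+m\Z$, which is not a shift of its reflection. Define
\[
\bigl(x(3j),x(3j+1),x(3j+2)\bigr)=(w(j),1,0),\qquad\bigl(y(3j),y(3j+1),y(3j+2)\bigr)=(w(j),0,1).
\]
The spectrum of $x-y$ is $\{\pm\frac13\}$, so $x$ and $y$ have the same record law. Both are nonconstant on $3\Z$ and constant on the other two classes modulo $3$. They therefore have minimal period $3m$, and any congruence between them must preserve $3\Z$. A shift preserving $3\Z$ fails on the class $1+3\Z$. A reflection preserving $3\Z$ would make $w$ a shift of its reflection. So $x$ and $y$ are not congruent.
\end{proof}

\begin{thebibliography}{LMM04}

\bibitem[BK96]{BK96}
I.~Benjamini and H.~Kesten. Distinguishing sceneries by observing the scenery along a random walk path. \emph{J. Anal. Math.} 69 (1996), 97--135.

\bibitem[BS02]{BS02}
F.~Beukers and C.~J. Smyth. Cyclotomic points on curves. In \emph{Number Theory for the Millennium I}, A K Peters, 2002, 67--85.

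\bibitem[BVW26]{BVW26}
A.~Burudgunte, P.~Valiant and H.~Wang. New bounds for circular trace reconstruction. In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2026.

\bibitem[DL06]{DL06}
F.~M. Dekking and P.~Liardet. On random walks in random scenery. \emph{IMS Lecture Notes Monogr. Ser.} 48 (2006), 47--52.

\bibitem[FTY14]{FTY14}
H.~Finucane, O.~Tamuz and Y.~Yaari. Scenery reconstruction on finite abelian groups. \emph{Stochastic Process. Appl.} 124 (2014). arXiv:1105.5569.

\bibitem[GM95]{GM95}
F.~A. Gr\"unbaum and C.~C. Moore. The use of higher-order invariants in the determination of generalized Patterson cyclotomic sets. \emph{Acta Cryst. A} 51 (1995), 310--323.

\bibitem[GR01]{GR01}
C.~Godsil and G.~Royle. \emph{Algebraic Graph Theory}. Springer, 2001.

\bibitem[How96a]{How96a}
C.~D. Howard. Detecting defects in periodic scenery by random walks on $\Z$. \emph{Random Structures Algorithms} 8 (1996).

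\bibitem[How96b]{How96b}
C.~D. Howard. Orthogonality of measures induced by random walks with scenery. \emph{Combin. Probab. Comput.} 5 (1996).

\bibitem[Kes98]{Kes98}
H.~Kesten. Distinguishing and reconstructing sceneries from observations along random walk paths. In \emph{Microsurveys in Discrete Probability}, Amer. Math. Soc., 1998.

\bibitem[KK06]{KK06}
T.~Keleti and M.~N. Kolountzakis. On the determination of sets by their triple correlation in finite cyclic groups. 2006. arXiv:math/0603415.

\bibitem[Lan65]{Lan65}
S.~Lang. Division points on curves. \emph{Ann. Mat. Pura Appl.} 70 (1965), 229--234.

\bibitem[Lin99]{Lin99}
E.~Lindenstrauss. Indistinguishable sceneries. \emph{Random Structures Algorithms} 14 (1999).

\bibitem[LMM04]{LMM04}
M.~L\"owe, H.~Matzinger and F.~Merkl. Reconstructing a multicolor random scenery seen along a random walk path with bounded jumps. \emph{Electron. J. Probab.} 9 (2004), 436--507.

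\bibitem[Mat05]{Mat05}
H.~Matzinger. Reconstructing a two-color scenery by observing it along a simple random walk path. \emph{Ann. Appl. Probab.} 15 (2005), 778--819.

\bibitem[ML06]{ML06}
H.~Matzinger and J.~Lember. Reconstruction of periodic sceneries seen along a random walk. \emph{Stochastic Process. Appl.} 116 (2006).

\bibitem[Peb04]{Peb04}
L.~Pebody. The reconstructibility of finite abelian groups. \emph{Combin. Probab. Comput.} 13 (2004).

\end{thebibliography}

\end{document}
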